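\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Long-time solutions for the ion-laser interaction in the high intensity regime: Optimal truncation and multiphonon resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a normalized perturbative solution, of arbitrary order, for a trapped ion driven by an intense laser, and we prove that it remains accurate up to the time $\nu t=[8/(e\eta^2\lambda)]^{1/\lambda}$, apart from a subexponential factor. Here $\lambda=\nu/\Omega$ is the ratio of the trap frequency to the Rabi frequency; the Lamb-Dicke parameter $\eta$ and the detuning are fixed but need not be small. We show that this time is optimal by finding the positions and strengths, prefactor included, of the multiphonon resonances at which the solution fails. The same resonances give the large-order behaviour of the perturbative series, which diverges.
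\end{abstract}

\section{Introduction}
A two-level ion in a harmonic trap, driven by one laser beam, is among the basic systems of quantum optics. The regime in which the Rabi frequency $\Omega$ far exceeds the trap frequency $\nu$ is of interest for fast manipulation of the ion \cite{Poyatos}. The Hamiltonian is unitarily equivalent to the asymmetric quantum Rabi model \cite{Moya,Zuniga}, whose spectrum is determined by a transcendental equation \cite{Braak}. Explicit expressions for the dynamics at high intensity, however, rest on expansions in $\lambda=\nu/\Omega$.

Villegas-Mart\'inez, Moya-Cessa and Soto-Eguibar \cite{VMS} obtained a normalized second-order solution that is accurate while $\nu t\ll1$. Effective Hamiltonians of fixed order \cite{Zuniga,Aniello,Zueco,Hwang,Guo} reach times that are powers of $1/\lambda$. Error bounds uniform in time are known for bounded perturbations \cite{Burgarth,Szabo}, but the perturbation here is the vibrational energy, which is unbounded. In the related settings of Born-Oppenheimer dynamics and prethermalization, optimal truncation gives upper bounds on the error of exponential type \cite{Hagedorn,Martinez,Abanin}.

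The obstacle to such expansions is the resonant exchange of one internal excitation for many vibrational quanta. These resonances have been calculated perturbatively in the coupling \cite{Shirley,MaLaw,Dourado} and approximately for a highly excited oscillator \cite{Hagelstein}. For a classical drive the problem is a periodic Dirac equation, and its gaps of high order at fixed coupling are known rigorously \cite{Djakov,Anahtarci}, in analogy with the formula of Harrell, Avron and Simon for the Mathieu equation \cite{Avron}. We know of no such result for the quantized oscillator, and of no determination of how long a high intensity solution can last.

In this work we settle both questions. We find the position and strength of the $N$-phonon resonance for large $N$, at any fixed Lamb-Dicke parameter and detuning (Result~\ref{res1}). We then show that an explicit solution has error $O(\lambda^{k+1})$, for any chosen $k$, up to a superexponential time whose exponent cannot be improved (Result~\ref{res2}). Finally we obtain the growth of the perturbative coefficients (Result~\ref{res3}). We use several standard tools: Feshbach elimination \cite{Feshbach}, the Wannier-Stark ladder, and a dispersion relation in the manner of Bender and Wu \cite{Bender}. As in the Dirac problem, the level splitting is treated as the spectral parameter.

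\section{Outline of the method}
Consider the Hamiltonian
\begin{equation}\label{H}
\hat H=\begin{pmatrix}\hat n+s/2&\hat X\\ \hat X&\hat n-s/2\end{pmatrix},\qquad \hat X=g(\hat a+\hat a^\dagger)+\epsilon ,
\end{equation}
where $\hat n=\hat a^\dagger\hat a$, the numbers $g>0$ and $\epsilon\in\mathbb R$ are fixed, and $s$ is large. It is self-adjoint on the domain of $\hat n$ and has discrete spectrum. We write states as pairs $(u,v)$ and put $\ket{n,+}=(\ket n,0)$, $\ket{n,-}=(0,\ket n)$. The superscript $T$ denotes transposition in the number basis. At the energy $s/2+n+\xi$ the eigenvalue equation is
\begin{equation}\label{eig}
(\hat n-n-\xi)u+\hat Xv=0,\qquad sv=\hat Xu+(\hat n-n-\xi)v .
\end{equation}
Let $\hat R(\xi)$ be the diagonal operator with entries $R_m=(m-n-\xi)^{-1}$ for $m\neq n$ and $R_n=0$. We insert the formal series $u=\sum u_ks^{-k}$, $v=\sum v_ks^{-k}$ and $\xi=\sum_{k\ge1}\xi_{n,k}s^{-k}$, with $u_0=\ket n$, $v_0=0$ and $\langle n|u\rangle=1$. This gives the recursion
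\begin{equation}\label{rec}
\begin{aligned}
v_k&=\hat Xu_{k-1}+(\hat n-n)v_{k-1}-\sum_{j=1}^{k-1}\xi_{n,j}v_{k-1-j},\qquad \xi_{n,k}=\bra n\hat Xv_k,\\
u_k&=\hat R(0)\Big[\sum_{j=1}^{k-1}\xi_{n,j}u_{k-j}-\hat Xv_k\Big].
\end{aligned}
\end{equation}
For example,
\begin{equation}\label{xi12}
\xi_{n,1}=g^2(2n+1)+\epsilon^2,\qquad \xi_{n,2}=g^2-g^4(2n+1)-4g^2\epsilon^2 .
\end{equation}
By induction, $u_k$ and $v_k$ contain only number states with $|m-n|\le2k$, and at fixed $k$ all the coefficients are bounded by a polynomial in $n$. The series that starts from $\ket{n,-}$ is obtained by exchanging $u$ and $v$ and replacing $s$ by $-s$.

We normalize these formal eigenvectors as power series and take them as the columns of a matrix $\hat U=1+\sum_{j\ge1}\hat U_js^{-j}$. Each $\hat U_j$ is a band matrix with polynomially bounded entries. The formal eigenvalues are distinct, so $\hat U^\dagger\hat U=1$. Since $\hat U$ is invertible as a power series, $\hat U\hat U^\dagger=1$ as well. Let $\hat U^{(k)}$ be its truncation at order $k$. Our approximate solution is
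\begin{equation}\label{sol}
\ket{\psi^{(k)}(t)}=\mathcal N(t)\sum_{n+1\le s^{1/10}}\ \sum_\pm x_{n,\pm}\,e^{-iE_{n,\pm}t}\,\hat U^{(k)}\ket{n,\pm},
\end{equation}
where $\mathcal N(t)>0$ normalizes the state and
\begin{equation}\label{En}
x_{n,\pm}=\bra{n,\pm}\hat U^{(k)\dagger}\ket{\psi(0)},\qquad E_{n,\pm}=\pm\frac s2+n+S_n(\pm s),\qquad S_n(s)=\sum_{j=1}^K\xi_{n,j}s^{-j}.
\end{equation}
The order $k$ of the states is fixed, while the order $K$ of the energies will grow with $s$.

To control the error we eliminate $u$ exactly. With $\langle n|u\rangle=1$, Eq.~\eqref{eig} is equivalent to
\begin{equation}\label{fesh}
u=\ket n-\hat R(\xi)\hat Xv,\qquad [s-\hat L(\xi)]v=f,\qquad \xi=f^Tv,
\end{equation}
where
\begin{equation}
f=\hat X\ket n,\qquad \hat L(\xi)=\hat n-n-\xi-\hat B(\xi),\qquad \hat B(\xi)=\hat X\hat R(\xi)\hat X .
\end{equation}
The operator $\hat L$ does not contain $s$, and it is a bounded perturbation of $\hat n$. Its large eigenvalues locate the resonances, and the overlaps of its eigenvectors with $f$ are the resonance strengths.

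\section{Trapped-ion Hamiltonian}
The ion-laser Hamiltonian is \cite{Poyatos}
\begin{equation}\label{Hion}
\hat H_{\rm ion}=\nu\hat n+\frac{\kappa\nu}2\hat\sigma_z+\Omega\left[\hat\sigma^+e^{i\eta(\hat a+\hat a^\dagger)}+\hat\sigma^-e^{-i\eta(\hat a+\hat a^\dagger)}\right],
\end{equation}
where $\eta>0$ is the Lamb-Dicke parameter and $\kappa\nu$ is the detuning. We allow any real $\kappa$. Following \cite{Moya,Zuniga}, we apply the unitary operator
\begin{equation}
\hat T=e^{-i\pi\hat n/2}\,\frac{\hat\sigma_x+\hat\sigma_z}{\sqrt2}\,e^{-i\eta(\hat a+\hat a^\dagger)\hat\sigma_z/2},
\end{equation}
which gives
\begin{equation}
\hat T\hat H_{\rm ion}\hat T^\dagger=\nu(\hat H+g^2),\qquad g=\frac\eta2,\qquad \epsilon=\frac\kappa2,\qquad s=\frac2\lambda .
\end{equation}
We measure time in units of $1/\nu$ and work with $\ket{\psi(t)}=e^{-i\hat Ht}\ket{\psi(0)}$. The state of the ion is $e^{-ig^2t}\hat T^\dagger\ket{\psi(t)}$, so errors in norm are the same in both pictures. We assume that the initial state is normalized, does not depend on $\lambda$, and has finite moments of $\hat n$ of all orders. This property is preserved by $\hat T$, and it holds for the number and coherent states treated in \cite{VMS}.

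The matrix $\hat B$ is symmetric and has five diagonals,
\begin{equation}\label{entries}
\begin{aligned}
b_m=B_{m,m}&=g^2\left[mR_{m-1}+(m+1)R_{m+1}\right]+\epsilon^2R_m,\\
q_m=B_{m,m+1}&=g\epsilon\sqrt{m+1}\,(R_m+R_{m+1}),\\
p_m=B_{m,m+2}&=g^2\sqrt{(m+1)(m+2)}\,R_{m+1}.
\end{aligned}
\end{equation}
Put $n_1=n+1$. For complex $|\xi|\le1/4$ we have $(m+2)|R_m|\le Cn_1$, and therefore
\begin{equation}\label{basic}
\|\hat B\|+\|[\hat n,\hat B]\|+\|\partial_\xi\hat L\|\le Cn_1,\qquad \|\hat R\hat X\|+\|f\|\le Cn_1^{1/2},\qquad \|\hat Lf\|\le Cn_1^{3/2}.
\end{equation}
Unless we say otherwise, $C$ and the constants in $O(\cdot)$ depend only on $g$ and $\epsilon$.

\section{High intensity regime}
We use the notation
\begin{equation}
z_N=N-2g^2,\qquad M=n+N,\qquad N_0=C_0\,n_1^8,
\end{equation}
where $C_0$ is a sufficiently large integer depending on $g$ and $\epsilon$. The integer $N$ always satisfies $N\ge N_0$, so that $n_1\le N^{1/8}$. In the first two subsections $|\xi|\le3N^{-3/4}$.

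\subsection{The ladder of resonances}\label{ladder}
Let $\xi$ first be real. We compare $\hat B$ with the matrix $\hat B^0$ on $\ell^2(\mathbb Z)$ whose diagonals have the constant values
\begin{equation}\label{frozen}
b_M=2g^2+\frac{\xi_{n,1}}N+O(N^{-7/4}),\qquad q_M=O(N^{-1/2}),\qquad p_M=g^2+O(n_1/N).
\end{equation}
In the representation $\sum_my_me^{im\vartheta}$ we have $\hat n=-i\partial_\vartheta$ and $\hat B^0=b_M+2q_M\cos\vartheta+2p_M\cos2\vartheta$. Thus $\hat n-\hat B^0$ has the simple eigenvalues $M'-b_M$, $M'\in\mathbb Z$, with the complete set of eigenfunctions
\begin{equation}\label{WS}
\exp\left(iM'\vartheta+2iq_M\sin\vartheta+ip_M\sin2\vartheta\right).
\end{equation}

By \eqref{entries}, the entries in column $m$ of $\hat B-\hat B^0$ are $O(N^{-3/2}(1+|m-M|))$ if $m\ge M/2$ and $O(n_1)$ if $0\le m<M/2$. Hence, for $y$ supported on $m\ge0$,
\begin{equation}\label{BB0}
\|(\hat B-\hat B^0)y\|\le CN^{-3/2}\big\|[1+(\hat n-M)^2]y\big\| .
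\end{equation}
Suppose that $\hat Ly=\ell y$, with $\|y\|=1$ and $|\ell-z_N|\le7/8$. Then $(\hat n-M)y=\hat B'y$ with $\hat B'=\hat B+\ell+\xi-N$, and so
\begin{equation}\label{loc}
\|(\hat n-M)^2y\|=\|\hat B'^2y+[\hat n,\hat B]y\|\le Cn_1^2 .
\end{equation}
By \eqref{BB0}, $y$ solves the eigenvalue equation of $\hat n-\hat B^0$ at $\ell+n+\xi$ with an error $O(N^{-5/4})$. Consequently $\ell+n+\xi=M-b_M+O(N^{-5/4})$, and up to a phase $y$ lies within $O(N^{-5/4})$ of the vector \eqref{WS} with $M'=M$. Two orthogonal vectors cannot both do so, and there is at most one such eigenvalue. Conversely, the vector \eqref{WS} decays exponentially away from $M$. By \eqref{BB0}, its restriction to $m\ge0$ is an approximate eigenvector of the self-adjoint operator $\hat L$, so the eigenvalue exists. We call it $\ell_N(\xi)$:
\begin{equation}\label{ellreal}
\ell_N(\xi)=z_N-\xi-\frac{\xi_{n,1}}N+O(N^{-5/4})\qquad(\xi\text{ real}).
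\end{equation}

For complex $\xi$, Eq.~\eqref{basic} gives $\|\hat L(\xi)-\hat L(0)\|=O(N^{-5/8})$. By analytic perturbation theory \cite{Kato}, the disc $|z-z_N|\le3/4$ contains exactly one eigenvalue $\ell_N(\xi)$, which is simple and analytic in $\xi$. Since $\hat L^T=\hat L$, its projector is $\phi\phi^T$, where $\phi(\xi)$ is analytic, real for real $\xi$, and satisfies $\phi^T\phi=1$. Using \eqref{frozen}, \eqref{WS} and the generating function of the Bessel functions $J_l$, we may choose the sign of $\phi$ so that
\begin{equation}\label{phi}
\ell_N(\xi)=z_N+O(N^{-5/8}),\qquad \|\phi-\beta\|=O(N^{-1/2}),\qquad \beta=\sum_{l\ge-M/2}J_l(g^2)\ket{M+2l}.
\end{equation}
On the same disc the reduced resolvent
\begin{equation}\label{GN}
\hat G_N(\xi,z)=[z-\hat L(\xi)]^{-1}-\frac{\phi\phi^T}{z-\ell_N(\xi)}
\end{equation}
is analytic and bounded by a constant.

\subsection{The multiphonon coupling}\label{tail}
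We now calculate $c_N(\xi)=f^T\phi(\xi)$. This number is far smaller than the error in \eqref{phi}, so we must follow the components $\phi_m$ from $m=M$ down to $m=n$ with a small \emph{relative} error. For $0\le j\le N$ we set $m=M-j$, $h=N+1-j$ and
\begin{equation}
\phi_{M-j}=\rho_jy_j,\qquad \rho_j=\frac{(g/2)^j\,\Gamma(h/2)}{\Gamma(j/2+1)\,\Gamma\big(\frac{N+1}2\big)}\sqrt{\frac{M!}{(M-j)!}},\qquad Y=\max_{0\le j\le N}|y_j| .
\end{equation}
These weights satisfy
\begin{equation}\label{ratios}
\frac{\rho_j}{\rho_{j-2}}=\frac{p_m|_{\xi=0}}j,\qquad \frac{\rho_{j-1}}{\rho_j}=\frac1g\sqrt{\frac{jh}{m+1}}\;e^{O(1/j+1/h)} .
\end{equation}
Row $m$ of the equation $\hat L\phi=\ell_N\phi$ is
\begin{equation}\label{row}
\left[j+b_m-2g^2+O(N^{-5/8})\right]\phi_m+p_m\phi_{m+2}+q_m\phi_{m+1}+q_{m-1}\phi_{m-1}+p_{m-2}\phi_{m-2}=0 .
\end{equation}
In the rows with $m<n$ the first coefficient exceeds $N/2$ in modulus and the others are $O(n_1)$. Since $\rho_N/\rho_{N-1}$ is of order $\sqrt{n_1/N}$, these rows give
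\begin{equation}\label{low}
\max_{m<n}|\phi_m|\le \frac{Cn_1}N\max\{|\phi_n|,|\phi_{n+1}|\}\le\frac{Cn_1}N\rho_{N-1}Y .
\end{equation}

For $2\le j\le N$ we divide \eqref{row} by $j\rho_j$ and put $\theta_j=\epsilon/\sqrt{jh}$. By \eqref{entries} and \eqref{ratios}, the coefficients of the unknowns become
\begin{align*}
y_j&:\quad 1+O\Big(\frac{N^{-5/8}}j+\frac{n_1}{jh}\Big),&
y_{j-2}&:\quad 1+O\Big(\frac{N^{-3/4}}h\Big),\\
y_{j-1}&:\quad 2\theta_j\Big[1+O\Big(\frac1j+\frac1h\Big)\Big],&
y_{j+1}&:\quad O\Big(\frac{h+n}{(jh)^{3/2}}\Big),\\
y_{j+2}&:\quad \frac{g^4}{j(j+2)}+O\Big(\frac{n_1^2}{j^2h}\Big).
\end{align*}
In the last two rows we put $y_{N+1}=y_{N+2}=0$ and count the components with $m<n$ as errors; by \eqref{low} they contribute $O((n_1/N)^{3/2}Y)$. Since $1/(jh)=(1/j+1/h)/(N+1)$, we arrive at
\begin{equation}\label{yrec}
y_j+y_{j-2}+2\theta_jy_{j-1}+\frac{g^4}{j(j+2)}y_{j+2}=O(\mu_jY),\qquad \mu_j=\Big(N^{-5/8}+\frac1{\sqrt{jh}}\Big)\Big(\frac1j+\frac1h\Big).
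\end{equation}
Comparison with integrals shows that
\begin{equation}\label{sums}
\sum_{j=1}^N\mu_j=O(N^{-1/2}),\qquad \sum_{j=1}^N|\theta_j|\le\pi|\epsilon|,\qquad \sum_{j=1}^N\theta_j=\pi\epsilon+O(N^{-1/2}).
\end{equation}

We claim that an approximate solution of \eqref{yrec} is
\begin{equation}
y^0_j=F_j\cos\Theta_j,\qquad \Theta_j=\frac{\pi j}2+\sum_{l=1}^j\theta_l,\qquad F_j=\frac{\Gamma(j/2+1)}{(g^2/2)^{j/2}}J_{j/2}(g^2)=1+O\Big(\frac1{j+1}\Big),
\end{equation}
again with $y^0_{N+1}=y^0_{N+2}=0$. Expanding the cosines about $\Theta_j$, the left side of \eqref{yrec} becomes
\[
\Big[F_j-F_{j-2}-\frac{g^4F_{j+2}}{j(j+2)}\Big]\cos\Theta_j+\big[2\theta_jF_{j-1}-(\theta_j+\theta_{j-1})F_{j-2}\big]\sin\Theta_j+O\Big(\theta_j^2+\frac{|\theta_j|}{j^2}+\frac1{N^2}\Big).
\]
The first bracket vanishes by the Bessel recurrence, and the other terms are $O(\mu_j)$.

Let $\Delta_j=\max\{|y_j-y^0_j|,|y_{j-1}-y^0_{j-1}|\}$ and $\Delta=\max_{1\le j\le N}\Delta_j$, so that $Y\le\Delta+C$. Subtracting the two recurrences gives
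\[
\Delta_j\le(1+2|\theta_j|)\Delta_{j-1}+\frac{g^4}{j^2}\Delta+C\mu_j(\Delta+1).
\]
We iterate this from a fixed index $j_0\ge2+4g^4e^{2\pi|\epsilon|}$ and use \eqref{sums}:
\begin{equation}\label{gron}
\Delta\le e^{2\pi|\epsilon|}\Big[\max_{j\le j_0}\Delta_j+\frac{g^4}{j_0}\Delta+CN^{-1/2}(\Delta+1)\Big].
\end{equation}
For $j\le j_0$, Eq.~\eqref{phi} gives $\phi_{M-j}=J_{j/2}(g^2)\cos(\pi j/2)+O(N^{-1/2})$. In the same range $\Theta_j=\pi j/2+O(N^{-1/2})$ and $\rho_j=(g^2/2)^{j/2}[1+O(n_1/N)]/\Gamma(j/2+1)$. The first term of \eqref{gron} is therefore $O(N^{-1/2})$. The multiples of $\Delta$ can be absorbed on the left, and we conclude that $\Delta=O(N^{-1/2})$.

Finally, $c_N=g\sqrt{n+1}\,\phi_{n+1}+\epsilon\phi_n+g\sqrt n\,\phi_{n-1}$. The first term is $W_{n,N}\,y_{N-1}$, where
\begin{equation}\label{W}
W_{n,N}=g\sqrt{n+1}\,\rho_{N-1}=\frac{2(g/2)^N}{\Gamma\big(\frac{N+1}2\big)^2}\sqrt{\frac{(n+N)!}{n!}} .
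\end{equation}
The other two terms are $O(N^{-1/2}W_{n,N})$ by \eqref{ratios} and \eqref{low}. Since $\Theta_{N-1}=\pi(N-1+\kappa)/2+O(N^{-1/2})$, we obtain
\begin{equation}\label{c}
c_N(\xi)=W_{n,N}\left[\sin\frac{\pi(N+\kappa)}2+O(N^{-1/2})\right].
\end{equation}
For later use we record that, by Stirling's formula and by \eqref{ratios} and \eqref{low},
\begin{equation}\label{Wst}
W_{n,N}^2=\frac{2N}\pi\frac{g^{2N}}{N!}\binom{N+n}n\left[1+O(N^{-1})\right],\qquad
\max_{m\le n+l}|\phi_m|\le(C\sqrt N)^{l}\,W_{n,N}\quad(1\le l\le N).
\end{equation}
In particular $W_{n,N}$ is smaller than any power of $1/N$, uniformly in the allowed $n$.

\subsection{Corrections of every order}\label{orders}
We now let the intensity parameter take complex values $z$. Put $z_*=z_{N_0}+1/2$ and
\[
\mathcal U=\left\{z:\ |z|\ge z_*,\ \ |z-z_N|\ge N^{-1/2}\text{ for all }N>N_0\right\}.
\]
The spectrum of $\hat L(0)$ is real and bounded below by $-Cn_1$, and above $z_{N_0}-1/2$ it consists of the points $\ell_N(0)$. Its distance from $z\in\mathcal U$ is thus at least $|z|^{-1/2}/2$. For $|\xi|\le2|z|^{-3/4}$ a Neumann series then gives $\|[z-\hat L(\xi)]^{-1}\|\le4|z|^{1/2}$.

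Let $\hat G$ stand either for this resolvent, with $z\in\mathcal U$, or for $\hat G_N$, with $|z-z_N|\le3/4$. We have $z\hat G=\hat\Pi+\hat G\hat L$, where $\hat\Pi=1$ in the first case and $\hat\Pi=1-\phi\phi^T$ in the second. Using \eqref{basic} and $f^Tf=\xi_{n,1}$, we find
\begin{equation}\label{self}
\|\hat Gf\|\le Cn_1^{3/2}\frac{1+\|\hat G\|}{|z|},\qquad \Big|f^T\hat Gf-\frac{\xi_{n,1}}z\Big|\le Cn_1^3\frac{1+\|\hat G\|}{|z|^2}.
\end{equation}
In both cases $f^T\hat Gf=O(|z|^{-7/8})$. By Cauchy's estimate, $\xi\mapsto f^T\hat Gf$ is a contraction of the disc $|\xi|\le|z|^{-3/4}$ with constant $O(|z|^{-1/8})$. We denote its fixed point by $\xi(z)$ in the first case and by $\zeta_N(z)$ in the second. Both are analytic in $z$ and real for real $z$. Subtracting the two fixed point equations and using \eqref{phi}, \eqref{GN} and \eqref{c}, we get
\begin{equation}\label{pole}
\xi(z)-\zeta_N(z)=\frac{W_{n,N}^2}{z-z_N}\left[\sin^2\frac{\pi(N+\kappa)}2+O(N^{-1/8})\right],\qquad z\in\mathcal U,\quad |z-z_N|\le\tfrac34 .
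\end{equation}

With either fixed point $\xi$ we associate the state
\begin{equation}\label{Phi}
\Phi=\big(\ket n-\hat R\hat X\hat Gf,\ \hat Gf\big).
\end{equation}
In the first case, and for real $z$, it is an exact eigenvector of \eqref{H} with $s=z$, by \eqref{fesh}. We claim that in both cases, for real $z$ and every $k$,
\begin{equation}\label{asym}
\xi=\sum_{j=1}^k\xi_{n,j}z^{-j}+O^*(|z|^{-k-1}),\qquad \Phi=\sum_{j=0}^k(u_j,v_j)z^{-j}+O^*(|z|^{-k-1}),
\end{equation}
where $O^*$ allows a factor $C_kn_1^{C_k}$.

To see this, let $\tilde u,\tilde v,\tilde\xi$ be the series truncated at order $k+3$. If $|\tilde\xi|>|z|^{-3/4}$, then $|z|=O^*(1)$ and the claim is trivial. Otherwise \eqref{rec} gives $\tilde\xi=f^T\tilde v$ and
\[
\tilde u=\ket n-\hat R(\tilde\xi)\hat X\tilde v+O^*(|z|^{-k-3}),\qquad [z-\hat L(\tilde\xi)]\tilde v=f+O^*(|z|^{-k-3}).
\]
Applying $\hat G$ yields $\tilde v=\hat G(\tilde\xi,z)f+O^*(|z|^{-k-2})$; in the second case the extra term $\phi\phi^T\tilde v$ is negligible by \eqref{Wst}. Thus $\tilde\xi$ is a fixed point up to $O^*(|z|^{-k-2})$, and the contraction property gives $\xi-\tilde\xi=O^*(|z|^{-k-2})$. By \eqref{self} and Cauchy's estimate, $\partial_\xi\hat Gf=O^*(|z|^{1/4})$, while $\partial_\xi\hat R\hat X=O^*(1)$. This proves \eqref{asym}.

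We also need the remainder of the energy series when the order is large. Let $\mathcal C$ consist of the circle $|z|=z_*$ and the circles $|z-z_N|=N^{-1/2}$, $N>N_0$, all counterclockwise. Define $\xi^\circ=\xi$ on the first circle and $\xi^\circ=\xi-\zeta_N$ on the circle around $z_N$. The function $\xi(z)$ tends to zero on the large circles $|z|=z_N+1/2$, and $\zeta_N$ is analytic inside its circle. For $s$ in the interior of $\mathcal U$, Cauchy's formula therefore gives $\xi(s)=(2\pi i)^{-1}\int_{\mathcal C}\xi^\circ(z)(s-z)^{-1}dz$. Expanding the kernel, we find for every $K$
\begin{equation}\label{disp}
\xi(s)-S_n(s)=\frac1{2\pi i}\int_{\mathcal C}\frac{\xi^\circ(z)}{s-z}\Big(\frac zs\Big)^Kdz,\qquad \xi_{n,k}=\frac1{2\pi i}\int_{\mathcal C}\xi^\circ(z)z^{k-1}dz .
\end{equation}
The integrals converge absolutely by \eqref{pole} and \eqref{Wst}. The moments have been identified with the coefficients $\xi_{n,k}$ by letting $s\to-\infty$ and comparing with \eqref{asym}.

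If $|s-z_N|\le1/2$ and $N>N_0+1$, we enlarge the circle around $z_N$ to radius $2/3$, which does not change the moments. This circle encloses $s$, so the total integral of $\xi(z)/(s-z)$ is now zero, and the subtracted function $\zeta_N$ contributes $\zeta_N(s)$. With this contour, \eqref{disp} holds with $\zeta_N(s)$ in place of $\xi(s)$.

\subsection{Multiphonon resonances}
Let $s$ be real with $|s-z_N|\le1/2$, and evaluate all quantities at $\xi=\zeta_N(s)$. Let $\Phi$ be the state \eqref{Phi} built with $\hat G_N$, and put
\[
\Xi=(-\hat R\hat X\phi,\ \phi),\qquad E=\frac s2+n+\zeta_N(s),\qquad d(s)=s-\ell_N(\zeta_N(s)).
\]
Direct substitution in \eqref{eig} gives the exact identities
\begin{equation}\label{two}
(\hat H-E)\Phi=c_N\,(0,\phi),\qquad (\hat H-E)\Xi=c_N\ket{n,+}-d\,(0,\phi).
\end{equation}
By \eqref{basic} and \eqref{self}, $\Phi=\ket{n,+}+O(N^{-3/4})$. The operator $\hat R\hat X$ has norm $O(N^{-1/2})$ on states with $m\ge M/2$, so \eqref{loc} gives $\Xi=(0,\phi)+O(N^{-1/2})$.

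We have $\ell_N'=\phi^T(\partial_\xi\hat L)\phi=O(n_1)$, and $\zeta_N'=O(N^{-7/8})$ by Cauchy's estimate. Hence $d'=1+O(N^{-3/4})$. By \eqref{phi}, $d$ changes sign in the interval, so it has a unique zero $s_{n,N}$, and
\begin{equation}\label{dlow}
|d(s)|\ge\tfrac12|s-s_{n,N}| .
\end{equation}
The position of the zero follows from \eqref{ellreal}, because \eqref{self} gives $\zeta_N=\xi_{n,1}/N+O(N^{-13/8})$. Let $w_{n,N}$ be the value of $c_N$ at $s=s_{n,N}$. There \eqref{two} becomes
\[
(\hat H-E\mp w_{n,N})(\Phi\pm\Xi)=O(N^{-1/2}|w_{n,N}|).
\]
For a self-adjoint $\hat A$, the distance from $0$ to the spectrum is at most $\|\hat Ay\|/\|y\|$, and
\begin{equation}\label{duh}
\|e^{-i\hat At}y-y\|\le|t|\,\|\hat Ay\| .
\end{equation}
Applying these two facts to $\Phi\pm\Xi$, we have proved the following.

\begin{result}\label{res1}
Fix $\eta>0$ and $\kappa\in\mathbb R$. Uniformly for $N\ge C_0(n+1)^8$, the $N$-phonon resonance of level $n$ occurs when $2\Omega/\nu$ equals
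\begin{equation}\label{pos}
s_{n,N}=N-\frac{\eta^2}2-\frac{(2n+1)\eta^2+\kappa^2}{2N}+O(N^{-5/4}),
\end{equation}
and its strength is
\begin{equation}\label{w}
w_{n,N}=\frac{2(\eta/4)^N}{\Gamma\big(\frac{N+1}2\big)^2}\sqrt{\frac{(n+N)!}{n!}}\left[\sin\frac{\pi(N+\kappa)}2+O(N^{-1/2})\right].
\end{equation}
At this intensity $\hat H$ has two eigenvalues $E\pm w_{n,N}[1+O(N^{-1/2})]$, and for all $t$
\begin{equation}\label{flop}
e^{-i(\hat H-E)t}\ket{n,+}=\cos(w_{n,N}t)\ket{n,+}-i\sin(w_{n,N}t)\,(0,\beta)+O\big(N^{-1/2}(1+|w_{n,N}t|)\big),
\end{equation}
where $\beta$ is the state \eqref{phi}, concentrated near $n+N$ phonons. The same formula holds with $\ket{n,+}$ and $(0,\beta)$ exchanged.
\end{result}

For $\kappa=0$ and odd $N$, the modulus of the leading term of \eqref{w} is what lowest-order perturbation theory in the coupling gives; $N=3$ is the case of \cite{MaLaw}, and the analogue for a classical drive is in \cite{Shirley}. That calculation applies when $\eta\to0$ at fixed $N$, whereas \eqref{w} holds at any fixed $\eta$. The leading term vanishes when $N+\kappa$ is an even integer, which is consistent with the level crossings known to occur at integer $\kappa$ \cite{Braak,Kimoto}.

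\subsection{The long-time solution}
We return to the solution \eqref{sol}. From here on $N$ is an integer nearest to $s+2g^2$, and we choose
\begin{equation}\label{K}
K=\left\lceil N\ln(N/g^2)\right\rceil .
\end{equation}
All levels kept in \eqref{sol} have $N_0\le Cs^{4/5}$, so the previous subsections apply to them when $s$ is large.

We first bound the remainder \eqref{disp}, at the point $-s$ and, with the enlarged circle, at the point $s$. In both cases the contour stays at distance at least $1/6$ from the point. The circle $|z|=z_*$ contributes $O(z_*(z_*/s)^K)$. This is at most $\exp(-s\ln^2s/C)$, which is negligible compared with $W_{n,N}^2$. By \eqref{pole} and \eqref{Wst}, the other circles contribute at most
\[
Cs^{-K}\sum_{l\ge0}\frac{g^{2l}}{l!}e^{\Lambda(l)},\qquad \Lambda(x)=(K+1)\ln(x+1)+\sum_{j=1}^n\ln\Big(1+\frac xj\Big).
\]
The function $\Lambda$ is concave, so $\Lambda(l)\le\Lambda(N)+(l-N)\Lambda'(N)$. The choice \eqref{K} makes $r=g^2e^{\Lambda'(N)}$ equal to $N+O(n+\ln N)$. Therefore
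\[
\sum_{l\ge0}\frac{g^{2l}}{l!}e^{\Lambda(l)}\le e^{\Lambda(N)}g^{2N}r^{-N}e^r\le C\sqrt N\,\frac{g^{2N}}{N!}e^{\Lambda(N)}\le C\sqrt N\,(N+1)^KW_{n,N}^2 .
\]
Since $[(N+1)/s]^K\le s^C$, we obtain
\begin{equation}\label{opt}
|\zeta_N(s)-S_n(s)|+|\xi(-s)-S_n(-s)|\le s^CW_{n,N}^2 .
\end{equation}

In the rest of this section, constants may also depend on $k$ and on the initial state. Let $\Psi_{n,+}=\Phi/\|\Phi\|$, with $\Phi$ as in \eqref{two}. Let $\Psi_{n,-}$ be the normalized exact eigenvector obtained from \eqref{Phi} at $z=-s$ by exchanging the two components. Since $\|\Phi\|\ge1$, Eq.~\eqref{asym} and Taylor's theorem give
\begin{equation}\label{cols}
\Psi_{n,\pm}=\hat U^{(k)}\ket{n,\pm}+O^*(s^{-k-1}).
\end{equation}
The coefficients $x_{n,\pm}$ decay faster than any power of $n$, uniformly in $s\ge1$. They absorb the polynomial factors in $O^*$ and make the levels omitted from \eqref{sol} negligible. The identity $\hat U\hat U^\dagger=1$ then gives
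\begin{equation}\label{init}
\ket{\psi(0)}=\sum_{n+1\le s^{1/10}}\sum_\pm x_{n,\pm}\Psi_{n,\pm}+O(s^{-k-1}).
\end{equation}

It remains to evolve $\Psi_{n,+}$. By \eqref{two} we have $\|(\hat H-E)\Phi\|=|c_N|$ and, if $d\ne0$,
\[
(\hat H-E)\Big(\Phi+\frac{c_N}d\,\Xi\Big)=\frac{c_N^2}d\ket{n,+}.
\]
With \eqref{duh}, these two relations imply
\begin{equation}\label{both}
\|e^{-i(\hat H-E)t}\Phi-\Phi\|\le\min\Big\{|c_Nt|,\ \frac{C|c_N|+c_N^2|t|}{|d|}\Big\}.
\end{equation}
If $|d|\ge s^{k+1}W_{n,N}$, then $c_N/d=O(s^{-k-1})$. Otherwise $W_{n,N}\le s^{k+1}W_{n,N}^2/|d|$. In both cases \eqref{both}, \eqref{dlow} and \eqref{opt} give
\[
\|e^{-i\hat Ht}\Psi_{n,\pm}-e^{-iE_{n,\pm}t}\Psi_{n,\pm}\|\le Cs^{-k-1}+C|t|\min\Big\{W_{n,N},\ \frac{s^CW_{n,N}^2}{|s-s_{n,N}|}\Big\}.
\]
We apply $e^{-i\hat Ht}$ to \eqref{init}, use this estimate, and return to $\hat U^{(k)}$ with \eqref{cols}. The final normalization at most doubles the error, and we obtain the bound \eqref{main} below.

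To read off the time scales, define
\begin{equation}\label{tstar}
t_*=\Big(\frac s{eg^2}\Big)^{s/2}=\Big(\frac8{e\eta^2\lambda}\Big)^{1/\lambda}.
\end{equation}
By \eqref{Wst}, $W_{n,N}=s^{O(1)}\binom{N+n}n^{1/2}/t_*$, which is at most $\exp(Cs^{1/10}\ln s)/t_*$ for the levels kept. If moreover $|s-z_N|\ge N^{-1/2}$, then \eqref{pos} gives $|s-s_{n,N}|\ge N^{-1/2}/2$ for all of them. In that case $s\in\mathcal U$, so $\Psi_{n,+}$ in \eqref{cols} and \eqref{init} may also be taken to be the exact eigenvector with energy $s/2+n+\xi(s)$. This proves (i)--(iii) below.

For the converse, fix $n$ and let $N\to\infty$ through values for which $N+\kappa$ is not an even integer. At least one of any two consecutive $N$ qualifies, and along these values the sine in \eqref{w} stays away from zero. Take $s=s_{n,N}$ and $t=\pi/(2|w_{n,N}|)$. By Result~\ref{res1}, the overlap of $\ket{\psi(t)}$ with $(0,\beta)$ has modulus $|\langle n,+|\psi(0)\rangle|+O(N^{-1/2})$. The overlap of $(0,\beta)$ with normalized states of fewer than $N/2$ phonons tends to zero uniformly, which proves (iv).

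\begin{result}\label{res2}
Fix $\eta>0$, $\kappa\in\mathbb R$, an order $k\ge0$ and a normalized initial state with finite phonon moments of all orders. For all sufficiently small $\lambda$ and all $t$, the solution \eqref{sol} with $K$ given by \eqref{K} satisfies
\begin{equation}\label{main}
\big\|\ket{\psi(t)}-\ket{\psi^{(k)}(t)}\big\|\le C\lambda^{k+1}+C|t|\sum_{n+1\le s^{1/10}}\sum_\pm|x_{n,\pm}|\min\Big\{W_{n,N},\ \frac{s^CW_{n,N}^2}{|s-s_{n,N}|}\Big\}.
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] At every such intensity, the error is $O(\lambda^{k+1})$ for $|t|\le t_*\exp(-s^{1/9})$.
\item[(ii)] If $|s-z_N|\ge N^{-1/2}$, the error is $O(\lambda^{k+1})$ for $|t|\le t_*^2\exp(-s^{1/9})$.
\item[(iii)] Under the same condition, the error is $O(\lambda^{k+1})$ for all times if $S_n(\pm s)$ in \eqref{En} is replaced by the fixed point $\xi(\pm s)$.
\item[(iv)] The scale $t_*$ in (i) is optimal. For fixed $n$, at the resonances $s=s_{n,N}$ with $N+\kappa\notin2\mathbb Z$, the error at the time $\pi/(2|w_{n,N}|)=\lambda^{O(1)}t_*$ is at least $|\langle n,+|\psi(0)\rangle|-o(1)$. This holds for every $k$, for every choice of the energies, and for any other approximation that contains fewer than $N/2$ phonons.
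\end{enumerate}
\end{result}

If the ion starts in its ground or excited internal state, the upper component of $\ket{\psi(0)}$ has squared norm $1/2$, so the lower bound in (iv) is positive for some $n$. Equation \eqref{flop} also shows that the time-independent leakage bounds for bounded perturbations \cite{Burgarth,Szabo} cannot extend to the ion: an almost complete transfer between the two internal dressed states occurs at arbitrarily high intensities.

\subsection{Comparison with the small rotation approximation}
Let the ion start in the excited state, with the coherent vibrational state $\ket{i\alpha}$ and $\alpha$ real, as in \cite{VMS}. Then $\ket{\psi(0)}=(\ket\gamma,\ket\gamma)/\sqrt2$, where $\ket\gamma$ is the coherent state with $\gamma=\alpha-\eta/2$. Since $\hat T\hat\sigma_z\hat T^\dagger=\hat\sigma_x$, Result~\ref{res2} with $k=0$ gives the probability of the excited state as
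\begin{equation}\label{Pe}
P_e(t)=\frac12+\frac{e^{-\gamma^2}}2\sum_{n+1\le s^{1/10}}\frac{\gamma^{2n}}{n!}\cos\big\{[s+S_n(s)-S_n(-s)]t\big\}+O(\lambda),\qquad |t|\le t_*e^{-s^{1/9}} .
\end{equation}
By \eqref{asym} and \eqref{opt}, $S_n(s)-S_n(-s)=2\xi_{n,1}/s+O^*(s^{-3})$. If we keep only the first term, the sum can be done. In terms of the scaled time $\tau=t/\lambda$ of \cite{VMS} and of $\chi=\lambda^2\eta^2/4$,
\begin{equation}\label{Pe2}
P_e=\frac12\Big\{1+e^{-2\gamma^2\sin^2(\chi\tau)}\cos\Big[\Big(2+\chi+\frac{\lambda^2\kappa^2}4\Big)\tau+\gamma^2\sin(2\chi\tau)\Big]\Big\}+O(\lambda+\lambda^4|\tau|).
\end{equation}
For $\kappa=0$ this has the form of the small rotation solution of \cite{Zuniga}, which is the benchmark in \cite{VMS}. The constant used there corresponds to $\chi=\lambda^2\eta^2/2$. We find half that value, in agreement with the dispersive shift of \cite{Zueco}. Thus the second-order solution of \cite{VMS} covers $\tau\ll\lambda^{-1}$, the closed form \eqref{Pe2} covers $\tau\ll\lambda^{-4}$, and \eqref{Pe} covers superexponentially long times.

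\section{Perturbative series for the Rabi model}
The operator $\omega\hat H$ is the quantum Rabi Hamiltonian with field frequency $\omega$, atomic frequency $\omega_0=s\omega$, coupling $g\omega$ and bias $\epsilon\omega$. Results~\ref{res1} and~\ref{res2} therefore apply directly to the Rabi model with $\omega_0\gg\omega$, at any fixed ratio of coupling to field frequency. The numbers $\xi_{n,k}$ are the coefficients of its levels in powers of $\pm\omega/\omega_0$. We now find their behaviour at fixed $n$ as $k\to\infty$.

Let $A_N=g^{2N}z_N^{k+n}/N!$. The single term with $N=\lfloor k/\ln k\rfloor$ has size $[k/(e\ln k)]^ke^{o(k)}$. The inequality $N^p\le(p/ex)^pe^{xN}$, used with $p=k+n$ and $e^x=k/\ln k$, bounds the whole sum by a quantity of the same form. The terms with $N<k^{3/4}$, which include all the negative ones, add up to $O(2^kk^{3k/4})$ and are negligible. Hence
\begin{equation}\label{dob}
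\sum_{N\ge0}A_N=\Big(\frac k{e\ln k}\Big)^ke^{o(k)} .
\end{equation}

In the integral \eqref{disp} for $\xi_{n,k}$, the circle $|z|=z_*$ and the circles with $N<k^{3/4}$ likewise contribute $O(2^kk^{3k/4})$. On the other circles $z^{k-1}=z_N^{k-1}[1+O(k^{-1/8})]$, so \eqref{pole} and \eqref{Wst} give
\[
\xi_{n,k}=\frac1{\pi\,n!}\sum_{N\ge k^{3/4}}A_N\left[1-(-1)^N\cos\pi\kappa+o(1)\right],
\]
where $o(1)$ is uniform in $N$. In this range $\ln A_N$ is concave in $N$, so $A_N$ first increases and then decreases, and the alternating sum is at most $2\max A_N$ in modulus. The maximum is not at the left end of the range, and the second differences of $\ln A_N$ are $O(k^{-1/2})$. It follows that at least $k^{1/4}$ terms are comparable with the maximum. The alternating sum is therefore negligible, and we have proved the following.

\begin{result}\label{res3}
For fixed $n$, $g>0$ and $\epsilon\in\mathbb R$, as $k\to\infty$,
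\begin{equation}\label{large}
\xi_{n,k}=\frac{1+o(1)}{\pi\,n!}\sum_{N=0}^\infty\frac{g^{2N}}{N!}\,(N-2g^2)^{k+n},\qquad \xi_{n,k}^{1/k}\sim\frac k{e\ln k}.
\end{equation}
In particular, the series in $\omega/\omega_0$ for every level of the Rabi model, and the series in $\lambda$ for every level of the ion, have zero radius of convergence.
\end{result}

The sum in \eqref{large} is of the same type as Dobi\'nski's formula for the Bell numbers. It grows more slowly than $k!$, and it does not depend on the bias.

\section{Conclusions}
A normalized perturbative solution of the ion-laser interaction, with its states expanded to a fixed order and its energies to the order \eqref{K}, remains accurate up to $\nu t=[8/(e\eta^2\lambda)]^{1/\lambda}$, apart from a subexponential factor. This replaces the condition $\nu t\ll1$ of the second-order solution. The time scale is optimal, because at the intensities \eqref{pos} the ion exchanges one dressed excitation for about $2\Omega/\nu$ phonons at the rate \eqref{w}. Away from these intensities the solution lasts for the square of that time, again up to a subexponential factor.

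All the statements are asymptotic at fixed $\eta$ and $\kappa$, and we have not evaluated the constants that say how small $\lambda$ must be. They concern the Hamiltonian \eqref{Hion}, without heating or decoherence. The elimination \eqref{fesh} uses the fact that there are only two internal states, so a chain of ions would require a further idea.

\end{document}
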